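\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\kk}{\Bbbk}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\TL}{\mathrm{TL}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\tS}{\mathtt{S}}
\newcommand{\tD}{\mathtt{D}}
\newcommand{\ep}{\varepsilon}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\br}{\mathrm{br}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ex}{ex}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
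\newtheorem{defin}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label=(\alph*)}

\begin{document}

\title[Induction and restriction at an arbitrary parameter]{A Basis Theorem for Induction and Restriction on Temperley--Lieb Modules at an Arbitrary Parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Savage proved that, at a generic parameter, the natural transformations between composites of induction and restriction functors along the Temperley--Lieb tower have bases indexed by bridges.  We remove the genericity assumption.  Over a field of characteristic zero, and for every value of the parameter, we decompose all the corresponding bimodules into indecomposables and find a basis for every 2-morphism space.  It is indexed by the bridges together with a new family of pairs of paths, the broken bridges.  The same result holds in characteristic $p$ on fewer than $p\ell$ strands, where $\ell$ is the quantum characteristic.  Over an arbitrary commutative ring, and on any number of strands, we show that the bridges alone index a basis for a class of 2-morphism spaces that includes all those between iterated inductions.  In particular, the centralizer of $\TL_n$ in $\TL_m$ is always free of the generic rank, and the centre of $\TL_n$ is always free of rank $\lfloor n/2\rfloor+1$.
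\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

%=====================
\section{Introduction}
%=====================

The Temperley--Lieb algebras $\TL_n=\TL_n(\delta)$ arose in statistical mechanics \cite{TL71} and in the theory of subfactors \cite{Jon83}.  They are defined over any commutative ring $\kk$ and for any loop value $\delta\in\kk$.  Their representation theory depends on the quantum integers
\[
    [0]=0,\qquad [1]=1,\qquad [n+1]=\delta[n]-[n-1].
\]
The parameter is \emph{generic} if $[n]$ is invertible for all $n\ge1$, in which case the algebras are split semisimple.  Many of the parameters that occur in applications are not generic.  When $\kk$ is a field, we let $\ell$ be the least positive integer with $[\ell]=0$ and we let $p$ be the characteristic.  We put $\ell=\infty$ in the generic case and $p=\infty$ in characteristic zero.

The inclusions $\TL_n\subseteq\TL_{n+1}$ give induction and restriction functors, and one would like to know all natural transformations between their composites.  For symmetric groups, this question leads to Khovanov's Heisenberg category \cite{Kho14}.  For the generic Temperley--Lieb tower, it was studied by Harper and Samuelson \cite{HS25} and answered by Savage \cite{Sav26}.  Savage defines a diagrammatic 2-category whose 1-morphisms are words in one-step generators $\tS_\pm$ and two-step generators $\tD_\pm$, and a 2-functor $\bF$ from it to bimodules.  He proves a basis theorem and shows that $\bF$ is locally full and faithful.  As a result, for generic $\delta$ and parallel words $f$ and $g$, the space of bimodule homomorphisms
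\[
    H(f,g):=\Hom\big(\bF(f),\bF(g)\big)
\]
has a basis indexed by a set $\Lambda_{f,g}$ of \emph{bridges}.  His presentation does not survive at other parameters: its relations involve division by quantum integers, and they make induction and restriction biadjoint, which is then false (Remark~\ref{nopivot}).  The spaces $H(f,g)$, however, make sense for all $\kk$ and $\delta$.  In this paper we extend the basis theorem for these spaces beyond the generic case, which is the first of the directions proposed in \cite[\S1]{Sav26}.

Our first result, Theorem~\ref{integral}, holds over every commutative ring.  Call a word a \emph{valley} if it first restricts and then induces, and a \emph{peak} if it does these in the other order.  If $f$ is a valley and $g$ is a peak, then $H(f,g)$ is free of rank $|\Lambda_{f,g}|$, and one basis serves for all $\kk$ and $\delta$ at once.  (When $\delta$ is not invertible, the two-step letters between $\TL_0$ and $\TL_2$ are excluded.)  In particular, the centralizer of $\TL_n$ in $\TL_m$ is free and commutes with base change; see Corollary~\ref{centre}.  The main step is Proposition~\ref{key}, which we prove by moving two weights to the walls of a common alcove and then descending along the quantum Frobenius.

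Our second result is the basis theorem for arbitrary words, Theorem~\ref{basis}.  It applies over any field and for any $\delta$, provided the words pass only through algebras $\TL_n$ with $n<p\ell$.  This is no restriction in characteristic zero.  We decompose $\bF(f)$ into indecomposable bimodules and write down all homomorphisms between the summands.  The bridges no longer account for all of them.  The others are indexed by a set $\Lambda^\br_{f,g}$ of \emph{broken bridges} (Definition~\ref{broken}), so that
\[
    \dim H(f,g)=|\Lambda_{f,g}|+|\Lambda^\br_{f,g}|.
\]
For $\delta\ne0$, broken bridges first appear on exactly $2\ell-1$ strands (Corollary~\ref{range}).  Thus the generic count remains correct for about twice as long as the algebras remain semisimple.

We now compare these results with earlier work.  Giaquinto and Mastnak \cite{GM26} showed that the centre of $\TL_n$ has dimension $\lfloor n/2\rfloor+1$ over a field of characteristic zero.  As they note, this also follows from \cite{Wes95,PX06}; see \cite{Lop26} for the higher Hochschild cohomology.  Tubbenhauer and Wedrich \cite{TW22} computed the centre of the whole category of tilting modules for $\mathrm{SL}_2$ in prime characteristic.  We take from \cite{GM26} the idea of playing compression from $n$ to $n-2$ strands against a deformation argument.  Proposition~\ref{key} is what allows us to pass from centres to centralizers, and from characteristic zero to all rings.  The description of the blocks by zigzag algebras, on which our second result rests, is well known \cite{GW93,Wes95,AT17}, and the effect of induction and restriction on individual modules over $\mathbb{C}$ was determined in \cite{RS14,BRS18}.  What we add is the decomposition of the functors themselves and the maps between them.  The plan of indexing summands by paths is that of \cite[\S6]{Sav26}.

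Three questions remain open.  We do not give a presentation of the non-generic 2-category by generators and relations.  The basis in Theorem~\ref{integral}, unlike the one in Theorem~\ref{basis}, comes from an existence argument.  Finally, in positive characteristic and on $p\ell$ or more strands, we treat only maps from valleys to peaks.

%=======================================
\section{The Temperley--Lieb bimodules}
%=======================================

In this section, $\kk$ is a commutative ring and $\delta\in\kk$ is arbitrary.  We recall the bimodules and bridges of \cite{Sav26} in this generality.  For $n\in\N=\{0,1,\dotsc\}$, let
\[
    \Lambda_n=\{k\in\N : k\le n,\ k\equiv n \bmod 2\}.
\]

\subsection{The Temperley--Lieb category}

The monoidal category $\T$ has objects $n\in\N$.  The $\kk$-module $\T(n,m)$ is free on the noncrossing pairings of $n$ bottom points and $m$ top points, and a closed loop is evaluated as $\delta$.  We have $\TL_n=\T(n,n)$.  Strands are numbered from right to left, and $e_i$ is the cup-cap on strands $i$ and $i+1$.  When $\TL_n$ acts on an edge of a diagram that has more than $n$ points, it acts on the rightmost $n$.

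\begin{lem}\label{retract}
Let $n\in\Lambda_N$, and suppose that $n\ge1$, $N=0$, or $\delta\in\kk^\times$.  Then $n$ is a retract of $N$.  The left $\TL_N$-module $\T(n,N)$ is finitely generated and projective, with dual $\T(N,n)$, and composition is an isomorphism
\[
    \T(N,m)\otimes_{\TL_N}\T(n,N)\cong\T(n,m)\qquad\text{for all } m.
\]
\end{lem}

\begin{proof}
A cup $n\to n+2$ has a left inverse.  For $n\ge1$, take a cap shifted by one strand, and for $\delta\in\kk^\times$, take $\delta^{-1}$ times the matching cap.  So $n$ is a retract of $N$.  The other claims are clear for $n=N$ and pass to retracts.
\end{proof}

\subsection{Words and bridges}

There are four families of \emph{letters},
\[
    \tS_+1_n\colon n\to n+1,\quad \tS_-1_{n+1}\colon n+1\to n,\quad
    \tD_+1_n\colon n\to n+2,\quad \tD_-1_{n+2}\colon n+2\to n.
\]
A \emph{word} $f=f_a\dotsm f_11_n$ is a composable sequence of letters.  It has \emph{positions} $0,\dotsc,a$, with \emph{labels} $n_0=n,n_1,\dotsc,n_a$ given by $f_j\colon n_{j-1}\to n_j$.  Put
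\[
    \bF(\tS_+1_n)=\TL_{n+1},\quad \bF(\tS_-1_{n+1})=\TL_{n+1},\quad
    \bF(\tD_+1_n)=\T(n,n+2),\quad \bF(\tD_-1_{n+2})=\T(n+2,n),
\]
where the algebra of the target acts on the left and that of the source on the right.  For a word, $\bF(f)$ is the relative tensor product of the $\bF(f_j)$, with $\bF(1_n)=\TL_n$.  Composing with a cap identifies $\T(n,n+2)$ with $\TL_{n+2}e_{n+1}$, so these are the bimodules of \cite[\S5]{Sav26}.

A \emph{path} for $f$ is a sequence of \emph{heights} $b=(b_0,\dotsc,b_a)$ with $b_j\in\Lambda_{n_j}$, such that $|b_j-b_{j-1}|=1$ if $f_j=\tS_\pm$ and $b_j=b_{j-1}$ if $f_j=\tD_\pm$.  Let $\Lambda_f$ be the set of paths.  Two words are \emph{parallel} if they have the same source and the same target.  For parallel $f$ and $g$, a \emph{bridge} is a pair in $\Lambda_f\times\Lambda_g$ whose initial heights agree and whose terminal heights agree.  The set of bridges is $\Lambda_{f,g}$.

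%========================
\section{Tilting modules}
%========================

In this section, $\kk$ is an algebraically closed field and $\delta=-q-q^{-1}$.  We collect what we need about the category $\cC_q$ of finite-dimensional type~1 modules over Lusztig's divided power form of $U_q(\mathfrak{sl}_2)$.

\subsection{Standard facts}

We write $L(k)$, $\Delta(k)$, $\nabla(k)$, and $T(k)$ for the simple, Weyl, dual Weyl, and indecomposable tilting modules of highest weight $k\in\N$, and we put $V=T(1)$.  The modules $L(k)$ and $T(k)$ are self-dual, and $\Delta(k)\cong\nabla(k)^*$ is the submodule of $T(k)$ generated by its highest weight space.  Let $\chi_k$ be the character of $\Delta(k)$, and let $\langle-,-\rangle$ be the form for which the $\chi_k$ are orthonormal.  We have $\chi_1\chi_k=\chi_{k+1}+\chi_{k-1}$, where $\chi_{-1}=0$.  If $\ell=\infty$, then $\cC_q$ is semisimple.

Suppose $\ell<\infty$.  For $i\ge1$, the \emph{$i$-th wall} is $w_i=i\ell-1$.  Any other $k\in\N$ is \emph{regular}.  It lies in the \emph{alcove} $\lfloor(k+1)/\ell\rfloor$, and its \emph{residue} is the $r\in\{1,\dotsc,\ell-1\}$ with $k+1\equiv\pm r \bmod 2\ell$.  Alcove $h$ contains exactly one element $\lambda^r_h$ of each residue $r$.  We call $j$ and $k$ \emph{linked} if $j+1\equiv\pm(k+1)\bmod 2\ell$.  Distinct elements of the \emph{closed alcove} $\{k\in\N : h\ell\le k+1\le(h+1)\ell\}$ are never linked.

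We use the following results, of which the last three concern the case $\ell<\infty$.

\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} There is a fully faithful monoidal functor $\T\to\cC_q$ with $n\mapsto V^{\otimes n}$ \cite[Prop.~2.20]{STWZ23}.  The module $V^{\otimes n}$ is a direct sum of modules $T(k)$, $k\in\Lambda_n$, with $T(n)$ occurring once.  Tilting modules are closed under tensor product, are determined by their characters, and satisfy $\dim\Hom(T,T')=\langle\ch T,\ch T'\rangle$ \cite{Don98,STWZ23}.

\item\label{T2} The quotient of $V^{\otimes n}$ by the images of the $e_i$ is $\nabla(n)$, and their common kernel is $\Delta(n)$.  There is a basis $v_0,\dotsc,v_n$ of $\nabla(n)$, with $v_j$ of weight $n-2j$, such that $E^{(r)}v_j=\qbin{j}{r}v_{j-r}$ and $F^{(r)}v_j=\qbin{n-j}{r}v_{j+r}$, up to units.  For $n\ge1$, the module $V\otimes\Delta(n)$ has a filtration with the two factors $\Delta(n\pm1)$, and likewise for $\nabla$ \cite{Don98}.

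\item\label{T3} The highest weights of the composition factors of an indecomposable module are linked \cite{And03}.  In particular, $L(k)=\Delta(k)=\nabla(k)=T(k)$ for $k<\ell$.

\item\label{T4} For a suitable $\bar q\in\{\pm1\}$, the Frobenius twist is a fully faithful exact monoidal functor $\cC_{\bar q}\to\cC_q$, $M\mapsto M^\Fr$.  It multiplies weights by $\ell$, and $E$ and $F$ act by zero on its image.  Write $\St=L(\ell-1)$, and mark objects of $\cC_{\bar q}$ by a bar.  The Steinberg and Donkin formulas give
\[
    L(j\ell+r)\cong L(r)\otimes\bar L(j)^\Fr\quad(0\le r<\ell),\qquad
    T(w_j)\cong\St\otimes\bar T(j-1)^\Fr.
\]
See \cite[Ch.~35]{Lus93}, \cite{AW92,Don98}, and the summary in \cite[\S1.2]{Dec24}.

\item\label{T5} Let $k<p\ell$.  If $k$ is a wall or lies in alcove $0$, then $\ch T(k)=\chi_k$.  If $k=\lambda^r_h$ with $h\ge1$, then $\ch T(k)=\chi_{\lambda^r_h}+\chi_{\lambda^r_{h-1}}$ \cite[Prop.~3.3]{STWZ23}.
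\end{enumerate}

\subsection{Two consequences}

The next two lemmas, in which $\ell<\infty$, are also known.  We include their short proofs.

\begin{lem}\label{steinberg}
The functor $\Phi(M)=\St\otimes M^\Fr$ is fully faithful and preserves the pairing of characters.  It sends $\bar\Delta(j-1)$ to $\Delta(w_j)$ and $\bar\nabla(j-1)$ to $\nabla(w_j)$.
\end{lem}

\begin{proof}
The kernel of $E$ on $\Phi(M)$ is $v_0\otimes M$, which generates $\Phi(M)$ under $F$.  So every homomorphism $\Phi(M)\to\Phi(M')$ has the form $1\otimes\phi$, with $\phi$ linear.  Tensoring with $\St^*$ and using the surjection $\St^*\otimes\St\to\kk$ shows that $\phi$ is a homomorphism.  Thus $\Phi$ is fully faithful.

On characters, $\Phi$ sends $\chi_{j-1}$ to $\chi_{w_j}$, so it preserves the pairing.  Moreover, $\Phi(\bar\Delta(j-1))$ is a submodule of $T(w_j)$ with character $\chi_{w_j}$, and hence it is $\Delta(w_j)$.  The argument for $\nabla$ is dual.
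\end{proof}

\begin{lem}\label{cyclic}
For all $n\in\N$, we have $\dim\Hom(\nabla(n),\Delta(n))=1$.
\end{lem}

\begin{proof}
A simple quotient of $\nabla(n)$ is self-dual and so embeds in $\Delta(n)$.  Thus the dimension is at least one.  The weight spaces of $\Delta(n)$ have dimension at most one, so it remains to show that $\nabla(n)$ is generated by a weight vector.

Expand integers using the place values $1,\ell,\ell p,\ell p^2,\dotsc$ (only $1$ and $\ell$ if $p=\infty$).  By the quantum Lucas theorem, $\qbin{m}{r}\ne0$ if no digit of $r$ exceeds the corresponding digit of $m$.  Let $N$ be the largest place value with $N\le n+1$.  Given $0\le j\le n$, write $j=s+tN$ with $0\le s<N$.  Then $\qbin{N-1}{N-1-s}$ and $\qbin{n-s}{tN}$ are nonzero, so $F^{(tN)}E^{(N-1-s)}v_{N-1}$ is a nonzero multiple of $v_j$.
\end{proof}

%=====================
\section{Centralizers}
%=====================

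In this section, we prove the results that hold over every commutative ring.

\subsection{Maps out of dual Weyl modules}

We keep the assumptions of the previous section for one more result.  Maps from a dual Weyl module to a module with a Weyl filtration are not counted by characters in general.  They are so counted in the following situation.

\begin{prop}\label{key}
Suppose that $\ell=\infty$, or that $n$ and $m$ lie in a common closed alcove.  Then, for every tilting module $T$,
\[
    \dim\Hom\big(\nabla(n),T\otimes\Delta(m)\big)=\langle\chi_n,(\ch T)\chi_m\rangle.
\]
\end{prop}

\begin{proof}
Let $\partial(n,m,T)$ be the left side minus the right side.  If $\ell=\infty$, or if $n$ and $m$ lie in the closed alcove $0$, then all the modules involved are tilting and \ref{T1} applies.  We now induct on the index $h\ge1$ of the closed alcove, for all values of $q$ simultaneously.

First suppose that $n=w_i$ and $m=w_j$ are both walls, so that $i,j\in\{h,h+1\}$.  By \ref{T4}, we can write $T\otimes\St\cong\Phi(\bar T)\oplus T'$, where $\bar T$ is tilting and $T'$ is a sum of modules $T(k)$ with $k$ regular.  By Lemma~\ref{steinberg},
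\[
    T\otimes\Delta(m)\cong\Phi\big(\bar T\otimes\bar\Delta(j-1)\big)\oplus\big(T'\otimes\bar\Delta(j-1)^\Fr\big).
\]
By \ref{T3} and \ref{T4}, the composition factors of $T'$ have the form $L(r)\otimes\bar L^\Fr$, with $\bar L$ simple and $r\le\ell-2$.  The same is then true of the second summand.  So none of its composition factors has highest weight linked to $n$, and it contributes to neither term of $\partial$.  Lemma~\ref{steinberg} now gives
\[
    \partial(n,m,T)=\bar\partial(i-1,j-1,\bar T),
\]
where $\bar\partial$ is computed in $\cC_{\bar q}$.  The value of $\ell$ for $\bar q$ is $p$.  If $p=\infty$, the right side is zero.  Otherwise, $i-1$ and $j-1$ lie in the closed alcove $\lfloor h/p\rfloor<h$ for $\bar q$, and the right side is zero by induction.

Now let $n$ and $m$ be any elements of the closed alcove $h$.  The function $\partial$ is additive in $T$, and the classes of the $V^{\otimes c}$ span the split Grothendieck group of tilting modules by \ref{T1}.  So we may take $T=V^{\otimes c}$ and induct on $c$.  For $c=0$, use \ref{T3} if $n\ne m$ and Lemma~\ref{cyclic} if $n=m$.  Let $c\ge1$.  If $m$ is regular, then $m\pm1$ both lie in the closed alcove $h$.  They are not linked, so $V\otimes\Delta(m)\cong\Delta(m+1)\oplus\Delta(m-1)$ and
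\[
    \partial(n,m,V^{\otimes c})=\partial(n,m+1,V^{\otimes(c-1)})+\partial(n,m-1,V^{\otimes(c-1)})=0.
\]
If $n$ is regular, we move the leftmost factor $V$ to the source by self-duality and split $V\otimes\nabla(n)$ in the same way.  The case in which neither is regular was treated above.
\end{proof}

\subsection{Compression}

For the rest of this section, $\kk$ is a commutative ring and $\delta\in\kk$ is arbitrary.  For $n,c\in\N$, consider the $\TL_n$-bimodule $M_{n,c}=\T(n,c+n)$ and its $\kk$-submodules
\[
    Z_{n,c}=\{x : e_ix=xe_i \text{ for } 1\le i<n\},\qquad
    K_{n,c}=\{x : e_ix=0=xe_i \text{ for } 1\le i<n\}.
\]
Both are equal to $M_{n,c}$ when $n\le1$.  Let
\[
    z(n,c)=\sum_{k\in\Lambda_n}\langle\chi_k,\chi_1^c\chi_k\rangle.
\]
This is the number of closed walks on $\N$ that have $c$ steps $\pm1$ and start in $\Lambda_n$.  For $c=0$, the map in the next lemma is the compression map of \cite{GM26}, up to normalization.

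\begin{lem}\label{compress}
For $n\ge2$, there is an exact sequence $0\to K_{n,c}\to Z_{n,c}\to Z_{n-2,c}$.
\end{lem}

\begin{proof}
Let $e=e_{n-1}$.  Let $\iota\colon M_{n-2,c}\to M_{n,c}$ insert an arc joining the points $n-1$ and $n$ on both edges of a diagram.  This is an injective map of $\TL_{n-2}$-bimodules.  For $x\in Z_{n,c}$, every diagram in $xe$ has the bottom arc, and every diagram in $ex$ has the top arc.  Hence $xe=ex=\iota(y)$ for a unique $y$.  Since $x$ and $e$ commute with $\TL_{n-2}$, we have $y\in Z_{n-2,c}$.

The annihilator of $x$ in $\TL_n$ is a two-sided ideal, and the ideal generated by $e$ contains every $e_i$ because $e_i=e_ie_{i+1}e_i$.  So $y=0$ if and only if $x\in K_{n,c}$.
\end{proof}

\begin{prop}\label{flat}
The module $Z_{n,c}$ is free of rank $z(n,c)$ and is a direct summand of $M_{n,c}$.  It is obtained from the corresponding module over $\Z[t]$ by the base change $t\mapsto\delta$.
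\end{prop}

\begin{proof}
The module $Z_{n,c}$ is the kernel of
\[
    \gamma\colon M_{n,c}\to\bigoplus_{1\le i<n}M_{n,c},\qquad x\mapsto(e_ix-xe_i)_i,
\]
which is the specialization of a matrix over $\Z[t]$.  We claim that this matrix has nullity $z(n,c)$ over every field, which we may take to be algebraically closed.

By \ref{T1} and \ref{T2}, we have $K_{k,c}\cong\Hom(\nabla(k),V^{\otimes c}\otimes\Delta(k))$.  So Proposition~\ref{key} and Lemma~\ref{compress} show that the nullity is at most $z(n,c)$.  Over the algebraic closure of $\Q(t)$, we have $V^{\otimes n}\cong\bigoplus_{k\in\Lambda_n}L(k)\otimes N_k$, where the $N_k$ are pairwise nonisomorphic simple $\TL_n$-modules.  There Schur's lemma gives
\[
    Z_{n,c}\cong\bigoplus_{k\in\Lambda_n}\Hom\big(L(k),V^{\otimes c}\otimes L(k)\big),
\]
which has dimension $z(n,c)$.  Nullity cannot decrease under specialization, so the claim follows.

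Over the domain $\Z[t]$, the cokernel of $\gamma$ is therefore finitely generated with fibres of constant dimension, and so it is projective.  Hence the image of $\gamma$ is a direct summand of the target, and the kernel is a direct summand of the source.  These splittings are preserved by any base change.  Finally, finitely generated projective $\Z[t]$-modules are free \cite{Ses58}.
\end{proof}

\begin{cor}\label{centre}
For every commutative ring $\kk$ and every $\delta\in\kk$, the centralizer of $\TL_n$ in $\TL_{n+a}$ is free of rank $z(n,2a)$ and is obtained by base change from $\Z[t]$.  The centre of $\TL_n$ is free of rank $\lfloor n/2\rfloor+1$.
\end{cor}

\begin{proof}
Bending the $a$ leftmost bottom points up to the top edge gives an isomorphism of $\TL_n$-bimodules $\TL_{n+a}\cong M_{n,2a}$.  Also, $z(n,0)=|\Lambda_n|$.
\end{proof}

\subsection{Valleys and peaks}

A word, possibly empty, is \emph{upward} if it involves only $\tS_+$ and $\tD_+$, and \emph{downward} if it involves only $\tS_-$ and $\tD_-$.  A \emph{valley} is a word $ud$, and a \emph{peak} is a word $du$, where $u$ is upward and $d$ is downward.  Upward and downward words are both valleys and peaks.

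\begin{theo}[Integral Basis Theorem]\label{integral}
Let $f$ be a valley and let $g$ be a parallel peak.  Put $R=\Z[t^{\pm1}]$ if $\tD_+1_0$ or $\tD_-1_2$ occurs in $f$ or $g$, and $R=\Z[t]$ otherwise.  Over $R$, with loop value $t$, the module $H(f,g)$ has a basis indexed by $\Lambda_{f,g}$.  For every commutative $R$-algebra $\kk$, with $\delta$ the image of $t$, this basis specializes to a basis of $H(f,g)$ over $\kk$.
\end{theo}

\begin{proof}
We work over an $R$-algebra $\kk$.  For a word $w$, let $w^*$ be obtained by reversing the order and the signs of its letters.  Let $w\colon j\to N$ be an upward word with $s$ letters $\tS_+$, which does not contain $\tD_+1_0$ unless $\delta\in\kk^\times$.  Then Lemma~\ref{retract} applies to $s+j\in\Lambda_N$.  Induction on the length of $w$ gives
\begin{equation}\label{upward}
    \bF(w)\cong\T(s+j,N),\qquad \bF(w^*)\cong\T(N,s+j).
\end{equation}
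Indeed, for a new letter $\tD_+$ the first isomorphism is Lemma~\ref{retract}.  For a new letter $\tS_+$, it is the same lemma applied after bending the leftmost bottom point of $\TL_{N+1}$ to the top.  The second isomorphism is the reflection of the first.  In particular, $\bF(w)$ and $\bF(w^*)$ are mutually dual finitely generated projective $\TL_N$-modules.

Write $f=u1_jd$ and $g=d'1_Nu'$, with $u,u'$ upward and $d,d'$ downward.  By the duality just noted and the tensor-hom adjunction, $H(f,g)$ is the module of $\TL_j$-central elements of $\bF(u^*d'u'd^*)$.  The word $u'd^*\colon j\to N$ is upward and $u^*d'\colon N\to j$ is downward.  Suppose they have $s$ and $s'$ one-step letters, respectively, and let $c=s+s'$.  By \eqref{upward}, Lemma~\ref{retract}, and bending,
\[
    \bF(u^*d'u'd^*)\cong\T(N,s'+j)\otimes_{\TL_N}\T(s+j,N)\cong\T(s+j,s'+j)\cong M_{j,c}.
\]
Thus $H(f,g)\cong Z_{j,c}$, compatibly with base change.

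By Proposition~\ref{flat}, it remains to show that $|\Lambda_{f,g}|=z(j,c)$.  Glue the two paths of a bridge into a loop based at the position between $u$ and $d$, and delete the constant steps.  This gives a closed walk with $c$ steps that starts in $\Lambda_j$.  In either direction from the base point, the labels rise by $1$ at each one-step letter and by $2$ at each two-step letter, until we reach the position between $d'$ and $u'$.  So the bound on the height at the base point implies all the other bounds, and every such walk comes from a unique bridge.
\end{proof}

\begin{rem}
By \cite[\S6]{Sav26}, applied over $\Q(t)$, the elements of this basis are $\Q(t)$-linear combinations of Savage's diagrams.  Thus every map from a valley to a peak as in the theorem is a linear combination of specializations of maps from the generic calculus, although individual diagrams may have poles.
\end{rem}

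%===========================
\section{The zigzag algebra}
%===========================

In this section, $\kk$ is a field.  We compute the homomorphisms between certain bimodules over a zigzag algebra of the kind studied in \cite{KS02}.  They will turn out to be the indecomposable summands of the $\bF(f)$.

\subsection{Modules and ideals}

Put $i_0=1$ if $\delta=0$, and $i_0=0$ otherwise.  Let $A$ be the locally unital algebra with a basis consisting of orthogonal idempotents $\ep_i$, $i\ge i_0$, and elements
\[
    \alpha_i\in\ep_iA\ep_{i-1},\quad \beta_i\in\ep_{i-1}A\ep_i\quad(i>i_0),\qquad x_i\in\ep_iA\ep_i\quad(i\ge1).
\]
The only nonzero products among the latter elements are
\[
    \alpha_i\beta_i=x_i\quad(i>i_0),\qquad \beta_{i+1}\alpha_{i+1}=x_i\quad(i\ge1).
\]
Terms and conditions involving an undefined symbol, such as $x_0$, are to be omitted.  For $m\ge i_0$, let
\[
    \ep_{\le m}=\sum_{i\le m}\ep_i,\qquad A_m=\ep_{\le m}A\ep_{\le m},\qquad I_m=A\ep_{\le m}A.
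\]
The ideal $I_m$ is spanned by the $\ep_i$ with $i\le m$ and the $\alpha_i,\beta_i,x_i$ with $i\le m+1$.

A \emph{tip} is one of the left modules
\[
    P_i=A\ep_i\quad(i\ge1),\qquad C_i=\kk\beta_{i+1}\oplus\kk x_{i+1}\subseteq P_{i+1}\quad(i\ge i_0).
\]
Their \emph{supports} are defined to be $\supp P_i=\{i-1,i\}$ and $\supp C_i=\{i\}$.  The module $P_i$ has basis $\ep_i,\alpha_{i+1},\beta_i,x_i$, and right multiplication by $\beta_{i+1}$ gives
\begin{equation}\label{present}
    C_i\cong A\ep_i/(\kk\beta_i+\kk x_i).
\end{equation}

\begin{lem}\label{tips}
For tips $X$ and $X'$, we have $\dim\Hom_A(X,X')=|\supp X\cap\supp X'|$, except that $\dim\Hom_A(C_i,C_{i-1})=1$.
\end{lem}

\begin{proof}
We have $\Hom_A(P_i,X')=\ep_iX'$.  The nonzero spaces $\ep_iX'$ have the following bases:
\[
    \begin{array}{c|ccccc}
        X' & P_{i-1} & P_i & P_{i+1} & C_{i-1} & C_i\\ \hline
        \ep_iX' & \alpha_i & \ep_i,\ x_i & \beta_{i+1} & x_i & \beta_{i+1}
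    \end{array}
\]
By \eqref{present}, $\Hom_A(C_i,X')$ is the subspace of $\ep_iX'$ killed by $\beta_i$ and $x_i$.  This condition removes exactly the entries $\alpha_i$ and $\ep_i$.
\end{proof}

\begin{lem}\label{ideals}
Let $m,m'\ge i_0$ and $i,j\ge1$.
\begin{enumerate}
\item Multiplication gives $A\ep_{\le m}\otimes_{A_m}\ep_{\le m}A\cong I_m$ and $I_m\otimes_AI_{m'}\cong I_{\min(m,m')}$.
\item The module $I_m\ep_i$ is the tip with support $\{i-1,i\}\cap[0,m]$, or zero if this set is empty.
\item We have $\dim\ep_jI_m\ep_i=\big|\{i-1,i\}\cap\{j-1,j\}\cap[0,m]\big|$.
\end{enumerate}
\end{lem}

\begin{proof}
Cut the first map in (a) by $\ep_s$ on the left and $\ep_t$ on the right.  If $s\le m$ or $t\le m$, it is clearly bijective.  Otherwise its source is zero, unless $s=t=m+1$, when the source is spanned by $\alpha_{m+1}\otimes\beta_{m+1}\mapsto x_{m+1}\ne0$.  For the second map, we may assume $m\le m'$ by symmetry.  Then $\ep_{\le m}A\otimes_AI_{m'}=\ep_{\le m}A$, and we apply the first isomorphism.  Part (b) is read off from the basis of $I_m$, and (c) follows from (b) and Lemma~\ref{tips}.
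\end{proof}

\subsection{Bimodule homomorphisms}

The anti-involution of $A$ that exchanges $\alpha_i$ and $\beta_i$ turns a left module $Y$ into a right module $Y^\circ$.  For tips $X$ and $Y$, let $X\boxtimes Y=X\otimes_\kk Y^\circ$.  Put
\[
    \supp(X\boxtimes Y)=\supp X\times\supp Y,\qquad \supp I_m=\{(h,h):0\le h\le m\}.
\]
For two bimodules of these forms, define the \emph{excess}
\[
    \ex(B,B')=\dim\Hom(B,B')-|\supp B\cap\supp B'|.
\]

\begin{prop}\label{table}
Let $X,Y,X',Y'$ be tips and let $m,m'\ge i_0$.
\begin{enumerate}
\item We have $\Hom(X\boxtimes Y,X'\boxtimes Y')=\Hom_A(X,X')\otimes\Hom_A(Y,Y')$.
\item We have $\ex(I_m,I_{m'})=0$.
\item We have $\ex(I_m,X\boxtimes Y)=1$ if, up to order, $(X,Y)$ is $(C_{m-1},C_m)$ or $(C_{m-1},P_{m+1})$.  Otherwise this excess is zero.
\item We have $\ex(X\boxtimes Y,I_m)=1$ if, up to order, $(X,Y)$ is $(C_{m+1},P_{m+1})$, $(C_{m+1},C_{m+1})$, or $(C_1,C_0)$.  Otherwise this excess is zero.
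\end{enumerate}
The bimodules $I_m$ and $X\boxtimes Y$ are indecomposable.
\end{prop}

\begin{proof}
Part (a) is clear.  In the other cases we exhibit a basis.  Write $\ep=\ep_{\le m}$.  By Lemma~\ref{ideals}(a), evaluation at $\ep$ identifies $\Hom(I_m,B)$ with the $A_m$-central elements of $\ep B\ep$.

(b) The centre of $A_m$ has basis $\ep,x_1,\dotsc,x_m$.  It lies in $I_{m'}$ if $m'\ge m$.  If $m'<m$, its intersection with $I_{m'}$ has basis $x_1,\dotsc,x_{m'+1}$.

(c) The central elements of $\ep X\otimes Y^\circ\ep$ form the space $\Hom_{A_m}((Y^\circ\ep)^*,\ep X)$.  Suppose that $X=P_i$ with $i\le m$.  The coefficient of $x_i$ in a product is a perfect pairing of $\ep_iA_m$ with $A_m\ep_i$, so $\ep X\cong(\ep_iA_m)^*$.  Our space is therefore isomorphic to $Y^\circ\ep_i$, with $y$ corresponding to
\[
    \ep_i\otimes yx_i+x_i\otimes y+\beta_i\otimes y\alpha_i+\alpha_{i+1}\otimes y\beta_{i+1},
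\]
where the last term is omitted if $i=m$.  The excess is zero by Lemma~\ref{tips}.  The case $Y=P_i$ with $i\le m$ is symmetric.

If $\ep X$ or $\ep Y$ is zero, then so are both terms of the excess.  Since $\ep P_{m+1}=\ep C_m$ and $\supp P_{m+1}\cap[0,m]=\supp C_m$, we are left with $X=C_i$ and $Y=C_j$, where $i,j\le m$.  All the $\beta$'s and $x$'s kill $\ep C_i$, and all the $\alpha$'s kill $(C_j^\circ\ep)^*$.  So any homomorphism $(C_j^\circ\ep)^*\to\ep C_i$ has semisimple image.  The head of the source is simple, at the vertex $\min(j+1,m)$.  The socle of the target is simple, at the vertex $\min(i+1,m)$.  Hence the space is zero unless $i=j$ or $\{i,j\}=\{m-1,m\}$.  In those cases it is the one-dimensional tensor product of the socles of $\ep C_i$ and $C_j^\circ\ep$.

(d) We have $\Hom(X\boxtimes P_j,I_m)=\Hom_A(X,I_m\ep_j)$.  By Lemmas~\ref{tips} and~\ref{ideals}(b), the excess is one if $j=m+1$ and $X=C_{m+1}$, and zero otherwise.  The case $X=P_i$ is symmetric.  Finally, \eqref{present} gives
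\[
    \Hom(C_i\boxtimes C_j,I_m)=\{y\in\ep_iI_m\ep_j : \beta_iy=x_iy=0=y\alpha_j=yx_j\}.
\]
For $i=j=0$, this is $\kk\ep_0$.  For $i=j\ge1$, it is $\kk x_i$ if $i\le m+1$, and zero otherwise.  For $i=j+1$, it is $\kk\alpha_1$ if $j=0$, and it is zero if $j\ge1$, since then $\beta_i\alpha_i=x_j\ne0$.  The case $j=i+1$ is symmetric, and the space is zero if $|i-j|>1$.

By (a), (b), and Lemma~\ref{tips}, the endomorphism algebras of $I_m$ and $X\boxtimes Y$ are local.
\end{proof}

%======================
\section{Basis theorem}
%======================

In this section, $\kk$ is an algebraically closed field, $\ell<\infty$, and all labels are less than $p\ell$.  When $\delta=0$, we assume until Section~\ref{zero} that no label is $0$.

\subsection{Broken bridges}

Let $b\in\Lambda_f$.  A \emph{contact} of $b$ is a position at which its height is a wall.  A path with no contact is \emph{free}.  A free path stays in one alcove, and we call it \emph{maximal} if its mirror image in the wall above that alcove does not belong to $\Lambda_f$.

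A path with a contact is \emph{anchored}.  If one of its two ends is not a contact, then the part of the path between that end and the nearest contact is its \emph{tail} at that end.  A tail is \emph{low} if it lies below that contact.  It is \emph{blocked} if reflecting it in the wall at that contact would make some height exceed its label.  Blocked tails are low.

Let $f$ and $g$ be parallel, and let $(b,b')\in\Lambda_f\times\Lambda_g$.  At either end, let $k$ and $k'$ be the heights of $b$ and $b'$.  We say that the end \emph{closes} if $k=k'$, and that it \emph{drops} if $k=\lambda^r_h$ and $k'=\lambda^r_{h-1}$ for some $r$ and $h$.  Thus a bridge is a pair for which both ends close.

\begin{defin}\label{broken}
The pair $(b,b')$ is a \emph{broken bridge} if one end drops, the other end closes or drops, and one of the following holds.
\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} Both paths are anchored, and at each dropping end both of their tails are blocked.
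\item\label{B2} The path $b$ is free and maximal, $b'$ is anchored, and exactly one end drops.  The tail of $b'$ is blocked at that end and low at the other.
\item\label{B3} The path $b$ is anchored, and $b'$ is free and maximal.  The tail of $b$ is blocked at each dropping end, and it is low but not blocked at a closing end.
\item\label{B4} The path $b$ is anchored with both tails blocked, $b'$ is free and lies in alcove $0$, and exactly one end drops.
\end{enumerate}
We write $\Lambda^\br_{f,g}$ for the set of broken bridges.  It depends only on $f$, $g$, and $\ell$.
\end{defin}

\subsection{Blocks}

Let $\cK$ be the category of finite direct sums of the $T(k)$, $k<p\ell$, and write $T^r_h=T(\lambda^r_h)$ for $0\le h<p$.  By \ref{T1} and \ref{T5}, $\cK$ is a direct sum of \emph{blocks}.  Each wall $w_i$ gives a block whose only indecomposable object is $T(w_i)$, with endomorphism algebra $\kk$.  Each residue $r$ gives a \emph{regular} block $\cK_r$, whose indecomposable objects are the $T^r_h$.

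The next lemma is a form of the translation principle; compare \cite{AT17} in characteristic zero.  We give a proof because we need identifications that are compatible across all the blocks.

\begin{lem}\label{translate}
There are identifications $\Hom(T^r_i,T^r_j)=\ep_jA\ep_i$, for $i_0\le i,j<p$, that respect composition and for which the following isomorphisms respect the actions of $A$.
\begin{enumerate}
\item If $|r-r'|=1$, then $\Hom(V\otimes T^r_i,T^{r'}_j)\cong\ep_jA\ep_i$.
\item If $w_i<p\ell$ and $r$ is the residue of $i\ell$, then
\[
    \Hom(V\otimes T(w_i),T^r_j)\cong\ep_jA\ep_i,\qquad \Hom(V\otimes T^r_j,T(w_i))\cong\ep_iA\ep_j.
\]
\end{enumerate}
On all other pairs of blocks, $\Hom(V\otimes-,-)$ is zero.
\end{lem}

\begin{proof}
The last assertion follows from the characters in \ref{T5}.  Note also that $V\otimes-$ sends each $\cK_r$ into $\cK$.  For $|r-r'|=1$, let $\theta\colon\cK_r\to\cK_{r'}$ and $\theta'\colon\cK_{r'}\to\cK_r$ be its components.  They are biadjoint, and by characters they exchange $T^r_h$ and $T^{r'}_h$.  View the unit $\eta\colon T^r_h\to\theta'\theta T^r_h\cong T^r_h$ as an endomorphism.  Since $\theta(\eta)$ is a split monomorphism, $\eta$ is not nilpotent, and so it is invertible.  Hence $\theta$ and $\theta'$ are quasi-inverse equivalences.

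Let $1\le i<p$, and let $r$ be the residue of $i\ell$.  Characters show that $T^r_i\cong V\otimes T(w_i)$.  Since the block of $T(w_i)$ is semisimple, we have isomorphisms
\[
    \Hom(T^r_i,X)\cong\Hom(T(w_i),V\otimes X)\cong\Hom(V\otimes X,T(w_i))^*\cong\Hom(X,T^r_i)^*,
\]
natural in $X\in\cK_r$.  By the Yoneda lemma, for every nonzero $\phi\colon T^r_i\to X$ there is a $\psi\colon X\to T^r_i$ with $\psi\phi\ne0$.  The equivalences $\theta$ carry this property to every residue.

Now take $r=1$ and drop it from the notation.  By \ref{T1} and \ref{T5}, the space $\Hom(T_i,T_j)$ has dimension $2$ if $i=j\ge1$, dimension $1$ if $i=j=0$ or $|i-j|=1$, and dimension $0$ otherwise.  Choose nonzero maps $\alpha_i\colon T_{i-1}\to T_i$ and $\beta_i\colon T_i\to T_{i-1}$.  A product of two $\alpha$'s or of two $\beta$'s is zero, and $\beta_1\alpha_1=0$ because it is not invertible.  For $i\ge1$, the composites $\alpha_i\beta_i$ and (if $i+1<p$) $\beta_{i+1}\alpha_{i+1}$ are nonzero by the previous paragraph, and they lie in the one-dimensional radical of $\End(T_i)$.  Put $x_i=\alpha_i\beta_i$, and rescale $\beta_2,\beta_3,\dotsc$ in turn so that $\beta_{i+1}\alpha_{i+1}=x_i$.  These relations force every product of three $\alpha$'s and $\beta$'s to vanish, so we obtain the multiplication table of $A$.

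Transport this identification along $\cK_1\to\cK_2\to\dotsb\to\cK_{\ell-1}$.  Then (a) holds, because each $\theta'$ is quasi-inverse to $\theta$.  For $i<p$, part (b) follows from $V\otimes T(w_i)\cong T^r_i$ and the self-duality of $V$.  For $i=p$, both sides of each isomorphism in (b) are one-dimensional when $j=p-1$ and zero for all other $j<p$, so they define isomorphic modules.
\end{proof}

\subsection{Bimodule decompositions}

The \emph{type} of a path $b$ is the sequence of blocks containing the $T(b_j)$.  Two paths for $f$ lie in the same \emph{packet} if they have the same type and, when they are anchored, agree from the first contact to the last.  We attach a bimodule $B_\pi$ to each packet $\pi$.
\begin{itemize}
\item A free packet has one path in each of the alcoves $0,\dotsc,m$, for some $m$, and the last of these paths is the maximal one.  We put $B_\pi=I_m$.
\item The paths in an anchored packet differ by reflections of their tails.  We put $B_\pi=X\boxtimes Y$, where $X$ and $Y$ are the tips whose supports are the sets of alcoves occupied by the terminal and initial tails, respectively.  At an end that is a contact, we use the algebra $\kk$ in place of $A$, and the tip $\kk$, whose support is a single point.
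\end{itemize}
In both cases, recording the two ends of a path is a bijection $\pi\to\supp B_\pi$.  If a path has a tail in alcove $h$, then the tip of its packet at that end is
\begin{equation}\label{dictionary}
    \begin{cases}
        C_h & \text{if the tail is blocked},\\
        P_{h+1} & \text{if the tail is low but not blocked},\\
        P_h & \text{if the tail is not low}.
    \end{cases}
\end{equation}

By \ref{T1} and Lemma~\ref{retract}, the indecomposable summands of $V^{\otimes n}$ are exactly the $T(k)$, $k\in\Lambda_n$, with one exception.  If $\delta=0$ and $n>0$, then $T(0)$ does not occur, since every composite $0\to n\to0$ is zero.  Thus $\TL_n$ is Morita equivalent to a product of algebras: one copy of $\kk$ for each wall in $\Lambda_n$, and one copy of $A_{m(n,r)}$ for each residue $r$ occurring in $\Lambda_n$, where
\[
    m(n,r)=\max\{h:\lambda^r_h\le n\}.
\]
We transport $\bF(f)$ through these Morita equivalences and split it according to the blocks acting on its two sides.  On a side where the block is regular, we then apply $A\ep_{\le m}\otimes_{A_m}-$ or $-\otimes_{A_m}\ep_{\le m}A$.  These functors are fully faithful, so the spaces $H(f,g)$ are unchanged.

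\begin{prop}\label{decompose}
With these conventions, $\bF(f)\cong\bigoplus_\pi B_\pi$, where $\pi$ runs over the packets in $\Lambda_f$.  The summands are indecomposable.
\end{prop}

\begin{proof}
Under the Morita equivalences, the bimodule of a two-step letter becomes $\Hom(X,X')$, and that of a one-step letter becomes $\Hom(V\otimes X,X')\cong\Hom(X,V\otimes X')$.  Here $X$ and $X'$ run over the indecomposable summands for the source and the target.  Hence $\bF(f)$ is a direct sum of components, one for each choice of a block at every position.  A component is zero unless the blocks agree across each two-step letter and are related as in Lemma~\ref{translate}(a) or (b) across each one-step letter.  The type of any path satisfies these conditions.  Fix a sequence of blocks that satisfies them.

Call a maximal interval of positions with regular blocks a \emph{run}.  For a run with residues $r_j$, let $m_j=m(n_j,r_j)$ and $\mu=\min_jm_j$.  By Lemma~\ref{translate}, a letter inside the run contributes $\ep_{\le m_j}A\ep_{\le m_{j-1}}$.  A letter entering it at position $j$ from the $i$-th wall contributes $\ep_{\le m_j}A\ep_i$, and a letter leaving it from position $j$ for the $i$-th wall contributes $\ep_iA\ep_{\le m_j}$.  Each position of the run, including an end of the word, therefore carries a factor
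\[
    A\ep_{\le m_j}\otimes_{A_{m_j}}\ep_{\le m_j}A\cong I_{m_j}.
\]
By Lemma~\ref{ideals}(a), the whole run contributes $I_\mu$, multiplied by $\ep_i$ on any side where it meets the $i$-th wall.  The component is the tensor product over $\kk$ of the contributions of the runs.

We compare this with the paths of the given type.  On a run, such a path has heights $\lambda^{r_j}_h$ for a single alcove $h$.  These heights are bounded by the labels if and only if $h\le\mu$.  They join up with an adjacent $i$-th wall if and only if $h\in\{i-1,i\}$.  The choices of $h$ for different runs are independent.

If there are no walls, then there is one packet, and the component is $I_\mu$, as required.  Otherwise, by Lemma~\ref{ideals}(c), a run between two walls contributes a vector space whose dimension is its number of choices of $h$.  By Lemma~\ref{ideals}(b), a run at an end contributes the tip supported on its choices of $h$, or zero if there are none.  So the component has one summand $B_\pi$ for each packet $\pi$ of the given type.  Indecomposability follows from Lemma~\ref{tips} and Proposition~\ref{table}.
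\end{proof}

\subsection{The label zero when $\delta=0$}\label{zero}

If $\delta=0$, then $0$ is not a retract of $2$, and the bimodules can be larger than they are generically.  For example, $\bF(\tD_+\tD_+1_0)$ has dimension $3$ instead of $2$; compare the exceptional induced module in \cite{RS14}.  To allow the label $0$ in this case, we adopt the following conventions \emph{when $\delta=0$}.
\begin{itemize}
\item Across a letter $\tD_+1_0$ or $\tD_-1_2$, the two heights of a path must equal the two labels, instead of being equal to each other.
\item A position labelled $0$ counts as a contact, with its own block $\TL_0=\kk$.  A tail attached to such a contact counts as low and blocked.
\end{itemize}
Bridges, broken bridges, and packets are then defined as before.

With these conventions, \eqref{dictionary} and Proposition~\ref{decompose} hold for all words.  Indeed, $\tS_+1_0$ and $\tS_-1_1$ contribute a factor $\kk$.  We have $\TL_2=A_1=\kk[x_1]/(x_1^2)$, and $\bF(\tD_+1_0)$ and $\bF(\tD_-1_2)$ are its one-dimensional modules $\ep_{\le1}A\ep_2$ and $\ep_2A\ep_{\le1}$.  So a run that meets a position labelled $0$ contributes as though it met the second wall there.  Such a run has $\mu=1$.  The only possible choice of alcove for it is therefore $h=1$, which gives the height $2$, and $I_1\ep_2=C_1$.  This is what the conventions prescribe.

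\subsection{The basis}

Fix decompositions of $\bF(f)$ and $\bF(g)$ as in Proposition~\ref{decompose}.  Let $\mathbf{B}(f,g)$ be the set of composites
\[
    \bF(f)\twoheadrightarrow B_\pi\xrightarrow{\ \phi\ }B_{\pi'}\hookrightarrow\bF(g),
\]
where $\pi\subseteq\Lambda_f$ and $\pi'\subseteq\Lambda_g$ are packets whose blocks agree at each end, and $\phi$ runs over the basis of $\Hom(B_\pi,B_{\pi'})$ given in the proofs of Lemma~\ref{tips} and Proposition~\ref{table}.

\begin{theo}[Basis Theorem]\label{basis}
Let $\kk$ be an algebraically closed field, let $\delta\in\kk$ be non-generic, and let $f$ and $g$ be parallel words.  If $\kk$ has positive characteristic, assume that all their labels are less than $p\ell$.  Then $\mathbf{B}(f,g)$ is a basis of $H(f,g)$, and its elements belonging to $(\pi,\pi')$ are in bijection with the bridges and broken bridges in $\pi\times\pi'$.  In particular,
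\[
    \dim H(f,g)=|\Lambda_{f,g}|+|\Lambda^\br_{f,g}|.
\]
This formula also holds when the field is not algebraically closed.
\end{theo}

\begin{proof}
By Proposition~\ref{decompose}, $H(f,g)=\bigoplus_{\pi,\pi'}\Hom(B_\pi,B_{\pi'})$.  If the blocks of $\pi$ and $\pi'$ differ at some end, then the summand is zero, and that end neither closes nor drops for any pair in $\pi\times\pi'$.  Thus $\mathbf{B}(f,g)$ is a basis, and we may assume that the blocks agree.  The bridges in $\pi\times\pi'$ then correspond to the elements of $\supp B_\pi\cap\supp B_{\pi'}$.  It remains to show that the number of broken bridges in $\pi\times\pi'$ is $\ex(B_\pi,B_{\pi'})$.  We use \eqref{dictionary} throughout.

Suppose both packets are anchored, with tips $X$ and $X'$ at one end.  If that end is a contact, then it closes and $\Hom(X,X')=\kk$.  Otherwise, by Lemma~\ref{tips}, $\dim\Hom(X,X')$ counts the pairs of tails for which the end closes, together with the pairs of blocked tails for which it drops.  Multiplying over the two ends, as in Proposition~\ref{table}(a), counts the bridges and the pairs in \ref{B1}.

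If both packets are free, there are no broken bridges, and the excess is zero by Proposition~\ref{table}(b).

Suppose $B_\pi=I_m$ and $\pi'$ is anchored.  In a pair satisfying \ref{B2}, the path $b$ lies in alcove $m$, while $b'$ has a blocked tail in alcove $m-1$ and a low tail in alcove $m$.  There is one such pair if the tips of $\pi'$ are $C_{m-1}$ and one of $C_m$, $P_{m+1}$, and there is none otherwise.  This agrees with Proposition~\ref{table}(c).

Suppose $\pi$ is anchored and $B_{\pi'}=I_m$.  Condition \ref{B3} gives one pair if the tips of $\pi$ are $C_{m+1}$ and $P_{m+1}$, with one end dropping, or if both are $C_{m+1}$, with both ends dropping.  Condition \ref{B4} gives one pair if the tips are $C_1$ and $C_0$.  There are no other broken bridges, in agreement with Proposition~\ref{table}(d).

The last assertion holds because $H(f,g)$ commutes with field extensions.
\end{proof}

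At a generic parameter there are no walls and no broken bridges, and the formula reduces to that of \cite{Sav26}.

\subsection{The range of the generic count}

\begin{cor}\label{range}
Let $\kk$ be a field, with $\delta\ne0$ and $\ell<\infty$.  If all labels of $f$ and $g$ are at most $2\ell-2$, then $\dim H(f,g)=|\Lambda_{f,g}|$.  This bound is sharp: for
\[
    f=\tS_-\tS_+^{2\ell-1}1_0\qquad\text{and}\qquad g=\tD_+^{\ell-1}1_0,
\]
we have $\dim H(f,g)=|\Lambda_{f,g}|+1$.
\end{cor}

\begin{proof}
Theorem~\ref{basis} applies, since $2\ell-1<p\ell$.  In each case of Definition~\ref{broken}, one of the two paths has a low tail in an alcove $h\ge1$.  That tail is attached to a contact of height $w_{h+1}\ge2\ell-1$.  This proves the first claim.

In the example, the only path for $g$ is the zero path, which is free and lies in alcove $0$.  The initial end always closes.  So, in a broken bridge, $b$ must terminate at $\lambda^1_1=2\ell-2$ with a blocked tail, and hence it must reach the height $2\ell-1$.  The only such path is $(0,1,\dotsc,2\ell-1,2\ell-2)$.  Its heights equal its labels, so both its tails are blocked and \ref{B4} holds.
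\end{proof}

For instance, when $\delta=1$ we have $\ell=3$, and $\Hom_{\TL_4}(\TL_5,\T(0,4))$ has dimension $6$, whereas there are $5$ bridges.  The extra map sends a one-dimensional summand of $\TL_5$ onto the socle of $\T(0,4)$.  Since $g$ is a peak, this also shows that the hypothesis on $f$ cannot be dropped from Theorem~\ref{integral}.

\begin{rem}\label{nopivot}
Let $\ell<\infty$, allowing $\delta=0$, and let $f$ be as in Corollary~\ref{range}.  Then $\bF(f)$ is $\TL_{2\ell-1}$, viewed as a left $\TL_{2\ell-2}$-module.  The packet of $(0,1,\dotsc,2\ell-1,2\ell-2)$ gives it a summand corresponding to $\ep_{\le1}C_1$, which is a simple $A_1$-module that is not projective.  The same holds on the right, so induction from $\TL_{2\ell-2}$ to $\TL_{2\ell-1}$ is not exact and has no left adjoint.  A presentation of the non-generic 2-category therefore cannot be pivotal, as the one in \cite{Sav26} is.  Theorem~\ref{basis} gives the dimensions that such a presentation must produce.
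\end{rem}

\end{document}
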